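\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Range of the exact exchange-correlation kernel of an insulator:\\
implications for the band gap in Time-Dependent Density Functional Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spatial range of the exact exchange-correlation (xc) kernel
of a three-dimensional insulator near its Kohn-Sham (KS) gap $E_S$, without
expanding in the interaction. Between $E_S$ and the true excitation threshold
the imaginary part of the kernel has an oscillating $R^{-5/2}$ tail, given
explicitly by KS quantities. No kernel that decays faster can remove the KS
absorption. Below a nondegenerate band edge the range is either infinite at
almost every frequency or diverges as $[2M(E_S-\omega)]^{-1/2}$, where $M$ is
the sum of the KS electron and hole masses. The discontinuity of the xc
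potential sets the frequency interval in which the tail is required, but does
not enter its amplitude.
\end{abstract}

\maketitle

Time-dependent density functional theory (TDDFT) \cite{RG} expresses the
density response $\chi$ of an interacting system through the response $\chi_S$
of its Kohn-Sham (KS) counterpart and an exchange-correlation (xc) kernel
$f_{xc}$ \cite{PGG}. In an insulator the KS gap $E_S$ differs from the
fundamental gap by the discontinuity $\Delta$ of the xc potential \cite{PL}, so
the kernel has to move the edge of a whole continuum. Tokatly and Pankratov
\cite{TP} proposed an explanation of why the usual approximations cannot do
this. Working to first order in the interaction, with the single-pole analysis
of Ref.~\cite{GS}, they found that at a KS excitation energy $f_{xc}$ extends
over the entire sample, with an amplitude set by $\Delta$.

Later work has left open what becomes of this non-locality in the exact theory.
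Every order of the expansion is finite at the KS energies, but may grow with
the system size \cite{TSP}. The gap-opening part of the kernel has been
separated from the excitonic part \cite{STP} and tied to $\Delta$ in a
four-point representation \cite{Cavo}. Much is known about the $q^{-2}$
singularity at long wavelengths \cite{GGG,Gulevich}, which is however present
already in statics. Exact kernels have been computed for small systems
\cite{Woods} (see Ref.~\cite{Maitra} for a recent review). We know of no decay
law for the exact kernel of a crystal near its gap.

In this paper we derive such a law for a three-dimensional crystal with Coulomb
interaction of arbitrary strength. We find that the range is infinite over an
interval of frequencies above $E_S$, where the kernel has an $R^{-5/2}$ tail
[Eq.~(\ref{tail})]. We also find the rate at which the range diverges as $E_S$
is approached from below [Eq.~(\ref{range})]. Both results follow from a
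square-root singularity of $\chi_S^{-1}$ that the interacting response cannot
cancel.

We use atomic units and write $\Lambda=-\chi$, $\Lambda_S=-\chi_S$. The Dyson
equation of TDDFT then reads
\begin{equation}
f_{xc}=\Lambda^{-1}-\Lambda_S^{-1}-V_C ,
\label{dyson}
\end{equation}
where $V_C$ is the Coulomb interaction. At crystal momentum ${\bf q}$ these
operators act on lattice-periodic functions, with the scalar product taken over
a cell of volume $V_0$. We denote the Brillouin zone average by
$\int_{\bf q}=V_0\int d{\bf q}/(2\pi)^3$.

To measure the range we use a real, smooth probe density $a({\bf r})$ with
bounded support and zero total charge. Two copies of the probe, separated by a
lattice vector ${\bf R}$, are coupled by
\begin{equation}
f({\bf R},\omega)=\iint d{\bf r}\,d{\bf r}'\,
a({\bf r}-{\bf R})f_{xc}({\bf r},{\bf r}',\omega)a({\bf r}')
=\int_{\bf q}e^{i{\bf q}\cdot{\bf R}}F({\bf q},\omega).
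\label{probe}
\end{equation}
Here $F=\langle a_{\bf q}|f_{xc}({\bf q},\omega)|a_{\bf q}\rangle$ and
$a_{\bf q}({\bf r})=\sum_{\bf R}e^{-i{\bf q}\cdot({\bf r}+{\bf R})}
a({\bf r}+{\bf R})$. We assume the following about the infinite crystal.\\
{\it i}. It is invariant under time reversal. Its exact KS system is a
spin-unpolarized band insulator with a real, periodic, locally
square-integrable potential. Coulomb nuclei are allowed.\\
{\it ii}. Its density excitations start at an energy $E_*>E_S$. Since
$E_*=E_S+\Delta-E_b$, this says that $\Delta$ exceeds the exciton binding
energy $E_b$.\\
{\it iii}. For every probe,
$\langle a_{\bf q}|\Lambda^{-1}({\bf q},0)|a_{\bf q}\rangle$ is bounded in
${\bf q}$. As the probe is neutral, this allows the usual $q^{-2}$ head and
$q^{-1}$ wings of the static kernel.

Let us first dispose of the interacting part of Eq.~(\ref{dyson}). By {\it i}
and {\it ii} the Lehmann representation is
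\begin{equation}
\Lambda({\bf q},\omega)=\int_{E_*}^{\infty}
\frac{d\sigma_{\bf q}(\Omega)}{1-\omega^2/\Omega^2},
\qquad d\sigma_{\bf q}\ge0 .
\label{lehmann}
\end{equation}
In the complex disc $|\omega|<E_*$ the real part of
$(1-\omega^2/\Omega^2)^{-1}$ exceeds $1/2$. Therefore
$\Lambda(\omega)=\Lambda(0)^{1/2}T(\omega)\Lambda(0)^{1/2}$, where $T$ is
analytic, is Hermitian for real $\omega$, and satisfies $\|T^{-1}\|\le2$. The
Coulomb energy $\langle a_{\bf q}|V_C|a_{\bf q}\rangle$ of a neutral probe is
bounded. Using {\it iii} we obtain
\begin{equation}
F=U-\langle a_{\bf q}|\Lambda_S^{-1}|a_{\bf q}\rangle,\qquad
U({\bf q},\omega)=\langle a_{\bf q}|\Lambda^{-1}-V_C|a_{\bf q}\rangle ,
\label{split}
\end{equation}
where {\it $U$ is analytic in the disc $|\omega|<E_*$, real for real $\omega$,
and bounded uniformly in ${\bf q}$ and $\omega$}. This is all that the two main
results require of the interaction. In particular, we do not assume that $U$ is
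smooth in ${\bf q}$.

The KS response is
\begin{equation}
\Lambda_S({\bf q},\omega)=2\int_{\bf k}\sum_{v,c}
\left(\frac{1}{\Omega-\omega}+\frac{1}{\Omega+\omega}\right)
|\Phi\rangle\langle\Phi| ,
\label{ks}
\end{equation}
with $\Omega=\varepsilon_{c,{\bf k}+{\bf q}}-\varepsilon_{v{\bf k}}$ and
$\Phi=u^*_{v{\bf k}}u_{c,{\bf k}+{\bf q}}$. The indices $v$ and $c$ run over
occupied and empty bands, and the $u$'s are the periodic parts of the Bloch
orbitals. The continuum at momentum ${\bf q}$ begins at
$E({\bf q})=\min_{{\bf k},v,c}\Omega$, and $E_S=\min_{\bf q}E({\bf q})$.

We have to invert $\Lambda_S$ up to the edge of this continuum. Let $H^m$ be
the Sobolev spaces of periodic functions, with norms $\|\cdot\|_m$. The
occupied orbitals are bounded in $H^2$, so multiplication by them is bounded on
$H^{\pm1}$. The sum over $c$ in Eq.~(\ref{ks}) is the resolvent of the Bloch
Hamiltonian times the projector $P^\perp_{{\bf k}+{\bf q}}$ on the empty
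states. Hence $\Lambda_S$ maps potentials in $H^{-1}$ to densities in $H^1$,
and it is analytic in $({\bf q},\omega)$ near real points with
$|\omega|<E({\bf q})$. We claim that for ${\bf q}\ne0$
\begin{equation}
\langle w|\Lambda_S({\bf q},\omega)|w\rangle\ge
\langle w|\Lambda_S({\bf q},0)|w\rangle\ge c\,\|w\|_{-1}^2,
\qquad 0\le\omega<E({\bf q}),
\label{coercive}
\end{equation}
with $c=c({\bf q})>0$. This is a quantitative form, for crystals, of the
invertibility of $\chi_S$ below the first excitation \cite{MK}.

The first inequality holds term by term. For the second, note that the static
form is bounded below by a multiple of
$\int_{\bf k}\sum_v\|P^\perp_{{\bf k}+{\bf q}}u_{v{\bf k}}w\|_{-1}^2$. The
lowest orbital is nodeless at ${\bf k}=0$, so for small ${\bf k}$ division by
$u_{1{\bf k}}$ is also bounded on $H^{-1}$. The occupied component of
$u_{1{\bf k}}w$ is bounded by $C\|w\|_{-2}$, because a product of two orbitals
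lies in $H^2$. Thus
\[
\|w\|_{-1}^2\le C\langle w|\Lambda_S({\bf q},0)|w\rangle+C\|w\|_{-2}^2 .
\]
The embedding of $H^{-1}$ in $H^{-2}$ is compact, so Eq.~(\ref{coercive}) can
fail only if the static form has a null vector $w$. In that case $u_{10}w$ is a
combination of occupied orbitals, so $w$ is continuous, and
$W=e^{i{\bf q}\cdot{\bf r}}w$ maps the occupied subspace into itself. So does
$W^*$, since the KS density matrix $\rho_S$ is real. Therefore $W$ commutes
with $\rho_S$:
\[
[W({\bf r})-W({\bf r}')]\,\rho_S({\bf r},{\bf r}')=0 .
\]
But $\rho_S$ is continuous and positive on the diagonal. Hence $W$ is constant,
and for ${\bf q}\ne0$ it must vanish.

The point ${\bf q}=0$ is treated along lines ${\bf q}=t{\bf n}$,
$|{\bf n}|=1$. We put $w=w_0/t+w'$, where $w_0$ is a constant and $w'$ has zero
mean. Since $P^\perp_{{\bf k}+t{\bf n}}u_{v{\bf k}}$ vanishes at $t=0$, the
form of $\Lambda_S$ in the variables $(w_0,w')$ is analytic at $t=0$. There it
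describes the response to $W=iw_0\,{\bf n}\cdot{\bf r}+w'$, and the preceding
argument proves Eq.~(\ref{coercive}) with $|w_0|^2+\|w'\|_{-1}^2$ on the right.
By neutrality the pairing $\langle w|a_{t{\bf n}}\rangle$ is analytic in these
variables too, and equals $\int W^*a\,d{\bf r}$ at $t=0$. We use these
variables whenever ${\bf q}=0$ is involved.

Consider now the edge itself. We call ${\bf q}_0$ a {\it simple edge point} if
the minimum defining $E({\bf q}_0)$ is reached at a single ${\bf k}$, for a
single pair of bands, with a positive definite Hessian
$h=\partial^2\Omega/\partial{\bf k}\partial{\bf k}$. This is the ordinary van
Hove threshold \cite{vH}. By the analytic Morse lemma, $E({\bf q})$ is analytic
near ${\bf q}_0$, and there are coordinates ${\bf y}({\bf k},{\bf q})$ in which
$\Omega=E({\bf q})+y^2$.

We separate from Eq.~(\ref{ks}) the resonant term of this pair of bands in a
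small ball $y<y_0$. All other denominators stay away from zero, so the rest is
analytic at $({\bf q}_0,E({\bf q}_0))$. (The motion of the ball with ${\bf q}$
is harmless, since the shell between it and a fixed neighborhood of the minimum
can be parametrized analytically.) After angular integration the separated term
becomes
\[
4\pi\int_0^{y_0}\frac{y^2g(y^2,{\bf q})}{y^2+s^2}\,dy,
\qquad s=\sqrt{E({\bf q})-\omega},
\]
where $g$ is analytic and
$g(0,{\bf q})=2^{5/2}V_0(2\pi)^{-3}(\det h)^{-1/2}|\Phi\rangle\langle\Phi|$.
Replacing the numerator by its value at $y^2=-s^2$ changes the integral by an
analytic function of $s^2$. What remains involves
$\int_0^{y_0}dy/(y^2+s^2)=\pi/2s-s^{-1}\arctan(s/y_0)$, whose last term is also
analytic in $s^2$. We arrive at
\begin{equation}
\Lambda_S=A-sB,\qquad
B({\bf q},E({\bf q}))=\gamma|\Phi\rangle\langle\Phi|,\qquad
\gamma=\frac{\sqrt2\,V_0}{\pi\sqrt{\det h}} ,
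\label{edge}
\end{equation}
where $A$ and $B$ are analytic in $({\bf q},\omega)$ and Hermitian for real
arguments.

On the edge $A=\Lambda_S({\bf q},E({\bf q}))$, which is invertible by
Eq.~(\ref{coercive}). The Neumann series for $(A-sB)^{-1}$ therefore converges
on both sides of the edge. Collecting the even and odd powers of $s$ in
Eq.~(\ref{split}) gives
\begin{equation}
F({\bf q},\omega)=U({\bf q},\omega)-\alpha({\bf q},\omega)
-\beta({\bf q},\omega)\sqrt{E({\bf q})-\omega},
\label{main}
\end{equation}
where $\alpha$ and $\beta$ are analytic and real. On the edge
\begin{equation}
\beta=\gamma\,|\langle\eta|a_{\bf q}\rangle|^2,\qquad
\eta=\Lambda_S({\bf q},E({\bf q}))^{-1}\Phi .
\label{beta}
\end{equation}

No selection rule can remove this singularity. By unique continuation
\cite{JK} a Bloch orbital does not vanish on an open set, so $\Phi\ne0$ and
$\eta\ne0$. If $\langle\eta|a_{\bf q}\rangle$ vanished for all neutral probes,
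the potential $W$ that corresponds to $\eta$ would be constant, which forces
$\eta=0$. Thus $\beta>0$ for all probes outside a proper linear subspace, and
we fix such a probe.

We can now find the tail. Let $E_S<\omega<E_*$, and let ${\bf q}_0\ne0$ be a
simple edge point with $E({\bf q}_0)=\omega$. Suppose that at this point
$\nabla E\ne0$ and the surface $E({\bf q})=\omega$ has nonzero Gaussian
curvature ${\cal G}$. One such point is enough, and degeneracies elsewhere in
the band structure do not matter. Just above a nondegenerate gap every point of
the surface qualifies, since it consists of small deformed ellipsoids. As $U$
is real, Eq.~(\ref{main}) at $\omega+i0$ yields, near ${\bf q}_0$,
\begin{equation}
{\rm Im}\,F=\beta\sqrt{\omega-E({\bf q})}\;\theta(\omega-E({\bf q})).
\label{imag}
\end{equation}
The sign is opposite to that of damping, because the kernel must undo the KS
absorption.

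To pick out the harmonics near ${\bf q}_0$ we take a smooth cutoff
$\varphi({\bf q})$ with small support, equal to one around ${\bf q}_0$, and set
$f''_\varphi({\bf R})=\int_{\bf q}\varphi\,e^{i{\bf q}\cdot{\bf R}}\,
{\rm Im}\,F$. Since $F$ is even in ${\bf q}$, this is the convolution of
${\rm Im}\,f({\bf R},\omega)$ with a rapidly decreasing sequence.

Let ${\bf R}$ lie in a narrow cone around $\nabla E({\bf q}_0)$. We integrate
first over the component of ${\bf q}$ along ${\bf R}$. The square-root endpoint
gives an asymptotic series in $1/R$ whose leading term carries the factor
$(\sqrt\pi/2)(iR)^{-3/2}$. The remaining integral over the surface has one
stationary point ${\bf q}_{\bf R}$, where $\nabla E$ is parallel to ${\bf R}$.
It is nondegenerate and contributes a factor of modulus
$2\pi/(R|{\cal G}|^{1/2})$ \cite{Hormander}. The result is
\begin{equation}
f''_\varphi({\bf R})=\frac{V_0\,\beta}{8\pi^{3/2}}
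\left(\frac{|\nabla E|}{|{\cal G}|}\right)^{1/2}
\frac{e^{i({\bf q}_{\bf R}\cdot{\bf R}-\vartheta)}}{R^{5/2}}+O(R^{-7/2}).
\label{tail}
\end{equation}
The coefficients are taken at ${\bf q}_{\bf R}$, and $\vartheta$ is a constant,
equal to $5\pi/4$ for a convex edge. The geometry is that of RKKY oscillations
for a nonspherical Fermi surface \cite{RZK}.

Equation~(\ref{tail}) is our first result. It holds at any interaction strength
and contains KS quantities only. Convolution with a rapidly decreasing sequence
preserves power-law bounds and weighted summability. Hence {\it at every such
frequency the exact kernel cannot be $o(R^{-5/2})$, and both
$\sum_{\bf R}|f|$ and $\sum_{\bf R}R^2|f|^2$ diverge}. These statements survive
the subtraction of any term that is smooth near ${\bf q}_0$, in particular of
any $q^{-2}$ term. Since only momenta near ${\bf q}_0$ were used, $E_*$ may be
replaced by the true threshold at these momenta.

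Next we approach the gap from below. Let $E_S$ be reached at a simple edge
point ${\bf Q}$, with a nondegenerate conduction minimum and valence maximum.
Then
\[
E({\bf Q}+{\bf p})=E_S+\tfrac12\,{\bf p}\cdot M^{-1}{\bf p}+O(p^3),
\]
where $M$ is the sum of the electron and hole mass tensors. The gap may be
direct or indirect.

We define $1/\xi_{\bf n}(\omega)$ as the radius of convergence of the Taylor
series of $F({\bf Q}+t{\bf n},\omega)$ at $t=0$. If this function is not
analytic at $t=0$, we put $\xi_{\bf n}=\infty$. A bound $|f|\le Ce^{-R/\xi}$
forces $\xi\ge\xi_{\bf n}$. The definition ignores the macroscopic $q^{-2}$
term, which for a neutral probe is regular on every line through the origin.

A priori $U$ might cancel the decay of the KS term, or hide it under a slower
one. We control this by an argument of Bernstein on separately analytic
functions \cite{Siciak}. For $0<\omega<E_S$ the KS term is analytic at $t=0$.
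Thus $\xi_{\bf n}$ is finite exactly when
$U(t,\omega)\equiv U({\bf Q}+t{\bf n},\omega)$ is analytic at $t=0$. Suppose
that the set of such frequencies is not of measure zero. It is the union of the
sets $Z_j$ of those $\omega\in[1/j,E_S-1/j]$ for which $U$ continues to the
disc $|t|<1/j$ with $|U|\le j$. Each $Z_j$ is closed by Montel's theorem, and
one of them has positive measure.

For this $j$ we expand $U(t,\omega)$ in Chebyshev polynomials on the real
interval $|t|\le1/(2j)$. The coefficients $c_m(\omega)$ are integrals of $U$
over real $t$, so they are analytic and uniformly bounded for $|\omega|<E_*$.
For $\omega\in Z_j$ they obey $|c_m|\le2j\,3^{-m}$, since the disc $|t|<1/j$
contains the Bernstein ellipse with parameter $3$ \cite{Trefethen}.

We now use the two-constants theorem \cite{Ransford}. An analytic function that
is bounded by $C_1$ on $Z_j$ and by $C_2\ge C_1$ in the disc $|\omega|<E_*$ is
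bounded by $C_1^{\mu}C_2^{1-\mu}$, where $\mu(\omega)$ is the harmonic measure
of $Z_j$. As $Z_j$ has positive length, $\mu$ is positive and continuous off
$Z_j$, and so exceeds some $\mu_0>0$ around $\omega=E_S$. There
\begin{equation}
|c_m(\omega)|\le C\,3^{-\mu_0m}.
\label{cheb}
\end{equation}
The same theorem applies to the remainder after $m$ terms, which is $O(m)$ in
the disc and $O(3^{-m})$ on $Z_j$. Hence the series converges to $U$ on the
interval, and by Eq.~(\ref{cheb}) it converges in a fixed complex ellipse. We
conclude that $U$ is analytic in a disc $|t|<t_0$ that does not shrink as
$\omega\to E_S$.

The singularities of Eq.~(\ref{main}) closest to $t=0$ are then the two simple
zeros of $E({\bf Q}+t{\bf n})-\omega$. They lie at
$t=\pm i[2M_{\bf n}(E_S-\omega)]^{1/2}+O(E_S-\omega)$, where
$M_{\bf n}^{-1}={\bf n}\cdot M^{-1}{\bf n}$. Both are branch points of $F$,
because $\beta\ne0$. This proves our second result. {\it Either
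$\xi_{\bf n}=\infty$ for almost all $0<\omega<E_S$, or}
\begin{equation}
\xi_{\bf n}(\omega)=\frac{1}{\sqrt{2M_{\bf n}(E_S-\omega)}}+O(1),
\qquad \omega\uparrow E_S .
\label{range}
\end{equation}
The interaction can destroy exponential decay altogether, but it cannot change
the exponent or the coefficient in Eq.~(\ref{range}).

For an indirect gap the profile can be written explicitly under the additional
assumption that $U$ is smooth near ${\bf Q}$, uniformly in $\omega$. Put
$\kappa^2=2(E_S-\omega)\ge0$ and $\varrho^2={\bf R}\cdot M{\bf R}$. The leading
part of $s\beta$ is
$\beta({\bf Q},E_S)[(\kappa^2+{\bf p}\cdot M^{-1}{\bf p})/2]^{1/2}$, whose
Fourier transform is a Bessel function. The derivatives of order $l$ of the
rest are $O((\kappa+p)^{2-l})$. Six integrations by parts (outside
$p<1/\varrho$ if $\kappa<1/\varrho$) bound its transform by $C\varrho^{-5}$.
With a cutoff $\varphi$ around ${\bf Q}$ we get, uniformly for small $\kappa$,
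\begin{equation}
\int_{\bf q}\varphi\,e^{i{\bf q}\cdot{\bf R}}F=
\frac{V_0\,\beta\sqrt{\det M}}{2\sqrt2\,\pi^2}\,
e^{i{\bf Q}\cdot{\bf R}}\,\frac{\kappa^2K_2(\kappa\varrho)}{\varrho^2}
+O(\varrho^{-5}).
\label{profile}
\end{equation}
At $\omega=E_S$ this is an $R^{-4}$ law. The same kind of profile is familiar
from indirect exchange between spins in insulators \cite{BR}.

These results confirm the divergence of the range predicted in Ref.~\cite{TP},
but they change its relation to the discontinuity. By Eq.~(\ref{coercive}) and
its version at ${\bf q}=0$, the KS term in Eq.~(\ref{split}) lies, for
$0\le\omega\le E_S$, between zero and its static value, which is bounded in
${\bf q}$. Thus $F$ is bounded and $\sum_{\bf R}|f({\bf R},E_S)|^2<\infty$. If
all absolute minima of $E({\bf q})$ are simple edge points, Eq.~(\ref{main})
extends this bound to frequencies slightly above $E_S$. The exact kernel
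therefore decays with distance even while it opens the gap. It has no plateau
of height $\Delta$.

A single-pole model of a sample with $N$ cells illustrates the difference. Let
$\Lambda=\Lambda_r+|\Phi\rangle\langle\Phi|/(E_S+\Delta-\omega)$, with a
regular part $\Lambda_r$, and let $\Lambda_S$ have its pole at $E_S$. At
$\omega=E_S$ Eq.~(\ref{dyson}) gives
\[
\langle\Phi|V_C+f_{xc}|\Phi\rangle=\frac{b\,\Delta}{b+\Delta},
\qquad b=\langle\Phi|\Lambda_r^{-1}|\Phi\rangle\sim\frac1N .
\]
The first-order value $\Delta$ is recovered only for $\Delta\ll b$, which fails
in a large sample. In the infinite crystal $\Delta$ sets the width $E_*-E_S$ of
the interval in which the tail is required, and it drops out of
Eqs.~(\ref{tail}) and (\ref{range}).

Finally, Eq.~(\ref{tail}) limits the accuracy of approximations. Let a kernel
$\tilde f_{xc}$, with matrix element $\tilde F$, be used with the exact KS
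bands, and let $\tilde\chi$ be the resulting response. The power needed to
sustain the density wave $a_{\bf q}$ is proportional to
\[
D({\bf q})={\rm Im}\,\langle a_{\bf q}|\tilde\chi^{-1}|a_{\bf q}\rangle
={\rm Im}\,F-{\rm Im}\,\tilde F ,
\]
which should vanish below $E_*$. Suppose that $\tilde F$ is the sum of a
bounded term whose transform vanishes for $R>L$ and a term that is smooth near
${\bf q}_0$, with bounds independent of $L$. Any frequency dependence is
allowed. The transform of $\varphi\,{\rm Im}\,\tilde F$, restricted to $R>2L$,
then has a square sum smaller than any power of $1/L$. For large $L$,
Parseval's identity and Eq.~(\ref{tail}) give
\begin{equation}
\left(\int_{\bf q}\varphi^2D^2\right)^{1/2}\ge\frac{c}{L},\qquad c>0 .
\label{leak}
\end{equation}
The exponent is optimal for these harmonics: $f''_\varphi=O(R^{-5/2})$ in all
directions, so its truncation at $R=L$ leaves an error $O(1/L)$. Thus every
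finite-range kernel, with or without memory and a $q^{-2}$ correction, produces
spurious absorption or gain inside the true gap.

We have taken {\it i}--{\it iii} as the description of the insulator and have
not derived them for a particular material. Equation~(\ref{range}) does not
cover degenerate band extrema, and we have not decided which of the two
alternatives is realized for the Coulomb interaction. Equations~(\ref{tail})
and (\ref{leak}) are free of both limitations. They show that a kernel which
opens the gap must carry the singularity (\ref{imag}) at the edge of the KS
continuum. Constructions that contain $\chi_S^{-1}$ in full
\cite{STP,Cavo} do so automatically. For any other construction
Eqs.~(\ref{beta}) and (\ref{imag}) provide an exact condition that can be
checked from the KS orbitals alone.

\begin{thebibliography}{99}

\bibitem{RG} E. Runge and E. K. U. Gross, Phys. Rev. Lett. {\bf 52}, 997
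(1984).

\bibitem{PGG} M. Petersilka, U. J. Gossmann, and E. K. U. Gross, Phys. Rev.
Lett. {\bf 76}, 1212 (1996).

\bibitem{PL} J. P. Perdew and M. Levy, Phys. Rev. Lett. {\bf 51}, 1884 (1983);
L. J. Sham and M. Schl\"uter, {\it ibid.} {\bf 51}, 1888 (1983).

\bibitem{TP} I. V. Tokatly and O. Pankratov, Phys. Rev. Lett. {\bf 86}, 2078
(2001).

\bibitem{GS} X. Gonze and M. Scheffler, Phys. Rev. Lett. {\bf 82}, 4416 (1999).

\bibitem{TSP} I. V. Tokatly, R. Stubner, and O. Pankratov, Phys. Rev. B
{\bf 65}, 113107 (2002).

\bibitem{STP} R. Stubner, I. V. Tokatly, and O. Pankratov, Phys. Rev. B
{\bf 70}, 245119 (2004); F. Bruneval, F. Sottile, V. Olevano, and L. Reining,
J. Chem. Phys. {\bf 124}, 144113 (2006); M. Gatti, V. Olevano, L. Reining, and
I. V. Tokatly, Phys. Rev. Lett. {\bf 99}, 057401 (2007).

\bibitem{Cavo} S. Cavo, J. A. Berger, and P. Romaniello, Phys. Rev. B
{\bf 101}, 115109 (2020). The need for $f_{xc}$ to cancel the KS absorption
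below the optical gap is stressed there.

\bibitem{GGG} Ph. Ghosez, X. Gonze, and R. W. Godby, Phys. Rev. B {\bf 56},
12811 (1997); Y.-H. Kim and A. G\"orling, arXiv:cond-mat/0205579; L. Reining,
V. Olevano, A. Rubio, and G. Onida, Phys. Rev. Lett. {\bf 88}, 066404 (2002).

\bibitem{Gulevich} D. R. Gulevich, Ya. V. Zhumagulov, V. Kozin, and
I. V. Tokatly, arXiv:2209.10257.

\bibitem{Woods} N. D. Woods, M. T. Entwistle, and R. W. Godby, Phys. Rev. B
{\bf 103}, 125155 (2021).

\bibitem{Maitra} N. T. Maitra, arXiv:2611.00377.

\bibitem{MK} D. Mearns and W. Kohn, Phys. Rev. A {\bf 35}, 4796 (1987). For the
long-wavelength structure of $\chi_S$ in a crystal see E. Canc\`es and
M. Lewin, arXiv:0903.1944.

\bibitem{vH} L. Van Hove, Phys. Rev. {\bf 89}, 1189 (1953).

\bibitem{JK} D. Jerison and C. E. Kenig, Ann. Math. {\bf 121}, 463 (1985). The
theorem covers potentials that are locally in $L^{3/2}$.

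\bibitem{Hormander} L. H\"ormander, {\it The Analysis of Linear Partial
Differential Operators I} (Springer, Berlin, 1983), Sec.~7.7.

\bibitem{RZK} L. M. Roth, H. J. Zeiger, and T. A. Kaplan, Phys. Rev. {\bf 149},
519 (1966).

\bibitem{Siciak} For Bernstein's theorem and its extensions see J. Siciak, Ann.
Polon. Math. {\bf 22}, 145 (1969).

\bibitem{Trefethen} L. N. Trefethen, {\it Approximation Theory and
Approximation Practice} (SIAM, Philadelphia, 2013), Chap.~8.

\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane}
(Cambridge University Press, Cambridge, 1995), Sec.~4.3.

\bibitem{BR} N. Bloembergen and T. J. Rowland, Phys. Rev. {\bf 97}, 1679
(1955).

\end{thebibliography}

\end{document}
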